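\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cd}{\operatorname{cd}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Curves of genus one on primary Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bauer and Stoll that classifies
  the curves of geometric genus at most~$1$ on all primary Burniat surfaces.
  We obtain the equations of these curves by taking two logarithmic
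  derivatives of Inoue's equation $x_1x_2x_3=c$ and applying Liouville's
  theorem. We also determine the orbits of the automorphism group on the
  curves of types I and~II, which corrects one clause of the original statement.
\end{abstract}

\maketitle


\section{Introduction}

According to Lang's conjectures, all but finitely many rational points of a
surface of general type should lie on curves of geometric genus $0$ or~$1$.
For the \emph{primary Burniat surfaces}, introduced in~\cite{Bu}, this follows
from Faltings' theorem~\cite{Fa}, because they have \'etale coverings that lie
in products of three elliptic curves. This description of the surfaces is due
to Inoue~\cite{In} and to Bauer and Catanese~\cite{BC}. To make the statement
explicit, one needs a list of the curves. General finiteness results, such as
the one recently announced for all surfaces of general type
(see~\cite[Theorem~1.1]{GHX}), do not provide such a list.

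Bauer and Stoll found the list in the main geometric result of their
paper~\cite[Theorem~6.4]{BS}. There are no rational curves, and there are
$6$, $7$, $8$, $9$, $10$ or~$12$ curves of geometric genus~$1$, depending on
an explicit stratification of the moduli space. Six of them form a hexagon
`at infinity', and the others are said to be of type~I or~II.
The purpose of this note is to give a simpler proof of this theorem.

The only earlier proof we know of is the original one. It finds the curves of
type~I from a resultant that detects the degenerate fibers of a genus~$5$
fibration. Most of the work concerns type~II, where an elliptic curve maps
onto all three factors. There a relation between divisors modulo~$2$ is used
to classify the kernels of three isogenies. Two configurations remain. One is
excluded by a computation with points of order~$4$. The other is realized
by explicit Weierstrass models and a $2$-isogeny, and the resulting curves are
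counted as plane conics satisfying tangency conditions. Caro and
Garcia-Fritz~\cite{CG} later treated the related equation
$c_1x_1+c_2x_2+c_3x_3=0$ on the cube of an elliptic curve by a comparable
analysis of lattices of poles.

We do not need to know the isogenies, or even to bound their degrees.
Differentiating the equation of the surface along the curve gives an identity
whose two sides have no common pole, so that both are constant. This is
already the equation of the curve. Three quadratic identities then show on
which surfaces the curve exists, and the count amounts to comparing coefficients.

From~\cite{BS} we take the normal form of the surfaces with its symmetries,
the division into three types, the names of the strata, and the idea that a
fixed point of a covering involution excludes one pattern of zeros and poles.
We use none of the results proved there. Our differential identity is the
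classical formula for $(\log\sn)''$, see~\cite[Chapter~XXII]{WW} for
Jacobi's functions. The only facts we quote about Burniat surfaces are
Inoue's description and the description of the bicanonical map.

One clause of~\cite[Theorem~6.4]{BS} has to be corrected. It says that
$\Aut(S)$ is always transitive on the curves of type~I. This fails on a
two-dimensional locus, which we determine exactly. We prove the clause
everywhere else, and all other assertions of the theorem as stated.

Section~\ref{S:surf} sets up the notation. We find the curves in
Section~\ref{S:curves} and count them in Section~\ref{S:count}, where the
result is stated as Theorem~\ref{T:main}. Section~\ref{S:ex} has two examples.


\section{Primary Burniat surfaces and their isomorphisms} \label{S:surf}

All varieties are complex, and subscripts are read modulo~$3$.
Choose $a_1,a_2,a_3\neq\pm2$ and $c\neq0$, and put $q_j(t)=t^2+a_jt+1$.
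We consider the smooth projective curves of genus~$1$
\[ E_j\colon\ y_j^2=q_j(t_j), \qquad\text{where } t_j=x_j^2, \]
and the surface $X\subset E_1\times E_2\times E_3$ with equation
\[ x_1x_2x_3=c\,. \]
Let $\gamma_j$ be the involution of~$X$ that changes the signs of
$x_{j+1}$, $x_{j+2}$ and~$y_{j+1}$, and let
$\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\rangle\cong(\Z/2\Z)^3$.
The element $\gamma=\gamma_1\gamma_2\gamma_3$ fixes every~$x_j$ and negates
every~$y_j$. We call the parameters \emph{admissible} if $\gamma$ has no fixed
point on~$X$, that is, if $c^2\neq\beta_1\beta_2\beta_3$ for all choices of
roots $\beta_j$ of~$q_j$.

The functions~$t_j$ are $\Gamma$-invariant. They define a finite morphism~$p$
from $S=S(a_1,a_2,a_3,c)=X/\Gamma$ onto the sextic del Pezzo surface
\[ Y=\{t_1t_2t_3=c^2\}\subset(\BP^1)^3 . \]
The complement of $(\C^\times)^3$ in~$Y$ is a hexagon with sides
$\{t_j=0,\ t_k=\infty\}$, $j\neq k$. We quote the following two facts.
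\begin{enumerate}[(A)]
  \item For admissible parameters, $X$ is smooth and $\pi\colon X\to S$ is
        \'etale. The surfaces~$S$ so obtained are precisely the primary
        Burniat surfaces, and $p$ is Burniat's bidouble cover
        \cite[Theorem~2.3 and its proof]{BC}.
  \item The bicanonical map of~$S$ is $p$ followed by the anticanonical
        embedding of~$Y$ \cite[Proposition~3.1]{MP}.
\end{enumerate}

The substitutions below normalize~$\Gamma$, so they give isomorphisms between
our surfaces. The last column shows how the parameters change.
\[ \renewcommand{\arraystretch}{1.2}
   \begin{array}{r@{\colon\quad}l@{\qquad}l}
     \rho_j & x_j\mapsto ix_j & a_j\mapsto-a_j,\ c\mapsto ic \\
     \tau   & (x_j,y_j)\mapsto(1/x_j,\,y_j/x_j^2)\text{ for all $j$} & c\mapsto1/c \\
     \sigma & \text{cyclic shift of the subscripts} & \text{cyclic shift of the $a_j$}
   \end{array}
\]
The following partial converse will be needed only in Section~\ref{S:count}.

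\begin{Lemma} \label{L:iso}
  Let $g\colon S(a_1,a_2,a_3,c)\to S(\tilde a_1,\tilde a_2,\tilde a_3,\tilde c)$
  be an isomorphism. Then there are a permutation~$s$ and signs
  $e,\eps_1,\eps_2,\eps_3$ such that
  \[ \tilde t_j\circ g=\eps_j\,t_{s(j)}^{\,e}, \qquad
     \tilde a_j=\eps_j\,a_{s(j)}, \qquad \tilde c^{\,4}=c^{4e}. \]
\end{Lemma}

\begin{proof}
  By~(B), $g$ induces an isomorphism $Y\to\tilde Y$ respecting the branch loci.
  A sextic del Pezzo surface has exactly three conic bundles. On~$Y$ these are
  the~$t_j$, and their singular fibers lie over $0$ and~$\infty$. Hence
  $\tilde t_j\circ g=\eps_jt_{s(j)}^{e_j}$ with $\eps_j\in\C^\times$ and
  $e_j=\pm1$. The product of these three functions is constant, so the~$e_j$
  have a common value~$e$. Off the hexagon, the branch locus is
  $q_1(t_1)q_2(t_2)q_3(t_3)=0$. So $\beta\mapsto\eps_j\beta^e$ takes the roots
  of~$q_{s(j)}$ to those of~$\tilde q_j$. Comparing the products and the sums
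  of the roots gives $\eps_j^2=1$ and $\tilde a_j=\eps_ja_{s(j)}$.
  Finally, $\tilde c^{\,2}=\eps_1\eps_2\eps_3c^{2e}$.
\end{proof}


\section{Equations for the low genus curves} \label{S:curves}

Let $C\subset S$ be an irreducible curve of geometric genus at most~$1$, and
let $E$ be the normalization of a component of~$\pi^{-1}(C)$. Then $E$ is
\'etale over the normalization of~$C$, and one of the projections
$\psi_j\colon E\to E_j$ is non-constant. So $C$ is not rational, and $E$ has
genus~$1$. We write $E=\C/\Lambda$ with coordinate~$z$.

\begin{Definition}
  The curve~$C$ is \emph{at infinity}, \emph{of type~I} or \emph{of type~II}
  if two, one or none of the~$\psi_j$ are constant, respectively.
\end{Definition}

Suppose that $p(C)$ is not a side of the hexagon. Then the~$x_j$ are nonzero
meromorphic functions on~$E$ with constant product, so $C$ is of type I or~II.
The holomorphic form $dx_j/y_j$ pulls back to $m_j\,dz$ with a constant~$m_j$,
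which vanishes exactly when $\psi_j$ is constant. Thus $x_j'=m_jy_j$.
We put $n_j=m_j^2$ and $f_j=x_j'/x_j$. Then
\begin{equation} \label{E:diff}
  f_1+f_2+f_3=0, \qquad f_j^2=n_j(t_j+a_j+t_j^{-1}), \qquad
  f_j'=n_j(t_j-t_j^{-1}).
\end{equation}
The first two relations come from the equations of $X$ and~$E_j$. The third is
trivial if $m_j=0$, and otherwise follows by differentiating the second,
since $t_j'=2f_jt_j$.

\subsection{Curves at infinity} \label{SS:inf}

By the above, these are the curves that lie over a side of the hexagon.
The preimage in~$X$ of the side $\{t_2=0,\ t_3=\infty\}$ consists of four copies
of~$E_1$, distinguished by the signs $y_2=\pm1$ and $y_3/x_3^2=\pm1$.
Now $\gamma_1$ changes only the first sign and $\gamma_2$ only the second.
So exactly one curve of~$S$ lies over this side, and it has geometric genus~$1$.
Using $\sigma$ and~$\tau$, we see that there are exactly six curves at infinity.

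\subsection{Curves of type I}

After a cyclic shift, we can assume that $n_1=0$. Then $t_2t_3$ is a nonzero
constant~$\eps$, and $f_2^2=f_3^2$ reads
\[ n_2(t_2+a_2+t_2^{-1})=n_3(\eps^{-1}t_2+a_3+\eps t_2^{-1}). \]
Since $t_2$ is non-constant, we may compare coefficients. We find that
$\eps=\pm1$ and $a_2=\eps a_3$.

Conversely, assume that $a_2=\eps a_3$ with $\eps=\pm1$. Using~$\rho_2$, we
reduce to $\eps=1$. Fix a square root~$\eta$ of~$q_1(c^2)$. The preimage in~$X$
of the curve $t_2t_3=1$ is the union of the copies of~$E_2$ given by
\[ x_1=\delta_1c, \quad x_3=\delta_1/x_2, \quad y_1=\delta_2\eta, \quad
   y_3=\delta_3y_2/t_2 \qquad (\delta_k=\pm1). \]
The sets of signs changed by $\gamma_1,\gamma_2,\gamma_3$ are $\{\delta_3\}$,
$\{\delta_1,\delta_3\}$, $\{\delta_1,\delta_2\}$. So these copies form one
$\Gamma$-orbit and have the same image in~$S$. We have shown the following.

\begin{Proposition} \label{P:I}
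  The curves of type~I on~$S$ correspond bijectively to the pairs $(j,\eps)$
  with $\eps=\pm1$ and $a_{j+1}=\eps a_{j+2}$. They are the preimages under~$p$
  of the curves $t_{j+1}t_{j+2}=\eps$.
\end{Proposition}

\subsection{Curves of type II}

Now all $m_j$ are nonzero. Let $Z_j\subset E$ be the set of points at which
one of $x_{j+1}$, $x_{j+2}$ has a zero and the other has a pole.

\begin{Lemma} \label{L:refl}
  At least one of the sets $Z_1$, $Z_2$, $Z_3$ is empty.
\end{Lemma}

\begin{proof}
  Otherwise choose $P_j\in Z_j$ for each~$j$, and let $r_j(z)=2P_j-z$.
  For $k\neq j$, the involution $(x_k,y_k)\mapsto(-x_k,y_k)$ of~$E_k$ fixes
  $\psi_k(P_j)$, so it is the reflection in this point. Since $\psi_k$ is an
  affine map of complex tori, we get $x_k\circ r_j=-x_k$. The equation
  $x_1x_2x_3=c$ then gives $x_j\circ r_j=x_j$.

  Hence $r=r_1r_2r_3$ preserves every~$x_j$. It has the form $z\mapsto z_0-z$,
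  so it negates every $y_j=x_j'/m_j$. Thus $r$ is a lift of~$\gamma$ to~$E$,
  and $z_0/2$ maps to a fixed point of~$\gamma$ on~$X$. This contradicts
  admissibility.
\end{proof}

After a cyclic shift, we can assume that $Z_1=\emptyset$.
By~\eqref{E:diff}, the relation $f_1'+f_2'+f_3'=0$ can be written as
\begin{equation} \label{E:key}
  \frac{n_1}{t_1}-n_2t_2-n_3t_3 \;=\; n_1t_1-\frac{n_2}{t_2}-\frac{n_3}{t_3}\,.
\end{equation}
As $Z_1=\emptyset$ and $t_1t_2t_3=c^2$, every pole of $t_2$ or~$t_3$ is a zero
of~$t_1$, and every zero of $t_2$ or~$t_3$ is a pole of~$t_1$. So the left hand
side can have poles only where $t_1=0$, and the right hand side only where
$t_1=\infty$. \emph{Both sides are therefore equal to a constant~$\ell$.}
Eliminating~$t_1$, we obtain
\begin{align*}
  n_1c^{-2}\,t_2t_3-n_2t_2-n_3t_3-\ell &= 0, \\
  -\ell\,t_2t_3-n_3t_2-n_2t_3+n_1c^2 &= 0.
\end{align*}
The irreducible polynomial relating the non-constant functions $t_2$ and~$t_3$
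has positive degree in each variable and divides both left hand sides.
So these are irreducible, and the first is a constant~$\eps$ times the second:
\[ n_2=\eps n_3, \qquad n_3=\eps n_2, \qquad
   n_1c^{-2}=-\eps\ell, \qquad -\ell=\eps n_1c^2 . \]
It follows that $\eps=\pm1$, $\ell\neq0$ and $c^4=1$. With $b=n_3/\ell\neq0$,
the equation of~$p(C)$ becomes
\begin{equation} \label{E:B}
  \eps t_2t_3+b(\eps t_2+t_3)+1=0,
\end{equation}
and irreducibility means that $b^2\neq1$.

We now decide when a curve $B\subset Y$ of this form comes from a curve of
genus~$1$. Applying $\rho_2$ if $\eps=-1$ and $\rho_1$ if $\eps c^2=-1$, we
reduce to $\eps=c^2=1$. On~$B$ we then have
\begin{equation} \label{E:squares}
  \begin{aligned}
    t_1^2+(2-4b^2)\,t_1+1 &= b^2t_1^2(t_2-t_3)^2, \\
    t_2^2+(b+b^{-1})\,t_2+1 &= -b^{-1}t_3(t_2+b)^2, \\
    t_3^2+(b+b^{-1})\,t_3+1 &= -b^{-1}t_2(t_3+b)^2 .
  \end{aligned}
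\end{equation}
The first identity follows from $bt_1(t_2+t_3)=-(t_1+1)$ and $t_1t_2t_3=1$,
the second from $t_3(t_2+b)=-(bt_2+1)$, and the third by symmetry.

Suppose that $B=p(C)$. The $j$th left hand side in~\eqref{E:squares} is a
polynomial in~$t_j$ with a simple root $\beta\neq0$, since $b^2\neq0,1$.
The right hand sides are squares on~$E$. So $t_j-\beta$ has a multiple zero
on~$E$. There $t_j'=2m_jx_jy_j$ vanishes, which gives $q_j(\beta)=y_j^2=0$.
Two monic quadratic polynomials with constant term~$1$ and a common root
are equal. Hence
\begin{equation} \label{E:a}
  a_1=2-4b^2, \qquad a_2=a_3=b+b^{-1}.
\end{equation}

Conversely, assume~\eqref{E:a}. By~\eqref{E:squares}, the preimage of~$B$
in~$X$ is the union over all signs~$\delta_k$ of the curves
\[ y_1=\delta_1bt_1(t_2-t_3), \qquad
   y_2=\delta_2\,\frac{x_3(t_2+b)}{\sqrt{-b}}, \qquad
   y_3=\delta_3\,\frac{x_2(t_3+b)}{\sqrt{-b}} . \]
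Each of them is a copy of~$E_2$. Indeed, the middle equation defines $x_3$ as a
rational function on~$E_2$ that satisfies~\eqref{E:B}, and then
$x_1=c/(x_2x_3)$, $y_1$ and~$y_3$ are determined. The sets of signs changed by
$\gamma_1,\gamma_2,\gamma_3$ are $\{\delta_3\}$, $\{\delta_2,\delta_3\}$,
$\{\delta_1,\delta_3\}$. So we again have one $\Gamma$-orbit, and $p^{-1}(B)$ is
a single curve of type~II.

On~$B$, the function $t_1$ has degree~$2$, whereas $t_2$ and~$t_3$ have
degree~$1$, so different cyclic shifts lead to different curves. Undoing the
normalization, we arrive at the following result.

\begin{Proposition} \label{P:II}
  The curves of type~II on~$S$ correspond bijectively to the triples
  $(j,\eps,b)$ with $\eps=\pm1$ and $b\in\C^\times$ such that
  \[ c^4=1, \qquad a_j=\eps c^2(2-4b^2), \qquad
     \eps a_{j+1}=a_{j+2}=b+b^{-1}. \]
  They are the preimages under~$p$ of the curves
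  $\eps t_{j+1}t_{j+2}+b(\eps t_{j+1}+t_{j+2})+1=0$.
\end{Proposition}

Here $b^2\neq1$ is automatic, since $a_{j+2}\neq\pm2$. In both propositions we
call $j$ the \emph{index} of the curve.


\section{The number of low genus curves} \label{S:count}

Let $M$ be the moduli space of primary Burniat surfaces. By Lemma~\ref{L:iso},
the following conditions depend only on the isomorphism class of~$S$.
They define the subsets of~$M$ that have the same names in~\cite{BS}.
\[ \renewcommand{\arraystretch}{1.2}
   \begin{array}{r@{\colon\ }l@{\qquad}r@{\colon\ }l}
     N_1 & \text{two of the $a_j^2$ are equal}, & M_2 & \text{two of the $a_j$ vanish}, \\
     M_3 & a_1a_2a_3=0 \text{ and } c^4=-1,     & M_4 & a_1^2=a_2^2=a_3^2 .
   \end{array}
\]
Further, $N_2\subset N_1$ denotes the locus of surfaces with a curve of type~II.
By Proposition~\ref{P:II} and the isomorphisms~$\rho_j$, it consists of the surfaces
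\[ S_b=S(2-4b^2,\ b+b^{-1},\ b+b^{-1},\ 1), \qquad b^2\neq0,\,1,\,-\tfrac13 . \]
The restriction on~$b$ is admissibility: $q_2=q_3$ has the roots $-b^{\pm1}$,
and $q_1(1)=4(1-b^2)$, $q_1(b^2)=(1-b^2)(1+3b^2)$. Note that
$\rho_2\rho_3^{-1}$ maps $S_b$ to~$S_{-b}$. The parameter used for~$N_2$
in~\cite{BS} is $-1/b^2$.

\begin{table}[htb]
  \[ \renewcommand{\arraystretch}{1.15}
     \begin{array}{|l|c|c|c|c|} \hline
       \text{stratum} & \text{at infinity} & \text{type I} & \text{type II} & \text{dimension} \\\hline
       M\setminus N_1                      & 6 & 0 & 0 & 4 \\
       N_1\setminus(M_2\cup M_4\cup N_2)   & 6 & 1 & 0 & 3 \\
       M_2\setminus(M_4\cup N_2)           & 6 & 2 & 0 & 2 \\
       M_4\setminus(M_2\cup N_2)           & 6 & 3 & 0 & 2 \\
       M_2\cap M_4                         & 6 & 6 & 0 & 1 \\
       N_2\setminus(M_2\cup M_4)           & 6 & 1 & 1 & 1 \\
       M_2\cap N_2                         & 6 & 2 & 2 & 0 \\
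       M_4\cap N_2                         & 6 & 3 & 3 & 0 \\\hline
     \end{array}
  \]
  \caption{The number of curves of each type, by stratum.}
  \label{Tb}
\end{table}

\begin{Theorem} \label{T:main}
  The following statements hold for every primary Burniat surface~$S$.
  \begin{enumerate}[\upshape(1)]
    \item There is no rational curve on~$S$.
    \item Table~\ref{Tb} gives the number of curves of geometric genus~$1$ of
          each type on~$S$, and the dimension of each stratum. The totals that
          occur are $6$, $7$, $8$, $9$, $10$ and~$12$. The set $M_2\cap N_2$ is
          the point given by $S(6,0,0,1)$, and $M_4\cap N_2$ consists of the two
          points given by $S(\alpha,\alpha,\alpha,1)$ with
          $\alpha=\frac38(5\pm\sqrt{-7})$.
    \item $\Aut(S)$ permutes the curves of type~II transitively.
    \item $\Aut(S)$ permutes the curves of type~I transitively, unless $S$
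          belongs to $M_2\setminus(M_3\cup M_4)$. In that case each of the two
          curves of type~I is stable under~$\Aut(S)$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Statement~(1) and the number of curves at infinity were obtained in
  Section~\ref{S:curves}.

  \emph{Type II.} There is nothing to prove outside~$N_2$, so let $S=S_b$.
  By Proposition~\ref{P:II}, curves of index $2$ or~$3$ can exist only if $S$
  belongs to~$M_4$. The curves of index~$1$ correspond to the solutions
  $(\eps,\tilde b)$ of
  \[ 2-4b^2=\eps(2-4\tilde b^2), \qquad
     \eps(b+b^{-1})=b+b^{-1}=\tilde b+\tilde b^{-1}. \]
  The surface belongs to~$M_2$ exactly when $b^2=-1$. Then $S=S(6,0,0,1)$, which
  is not in~$M_4$. The solutions are $(1,\pm i)$, and the automorphism
  $\rho_2\rho_3^{-1}$ swaps the two curves.

  If $b^2\neq-1$, then $(1,b)$ is the only solution, so outside~$M_4$ there is
  just one curve. If $S$ belongs to~$M_4$, we can assume that $a_1=a_2=a_3$,
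  after replacing $b$ by~$-b$ if necessary. Then $\sigma$ is an automorphism.
  So there is exactly one curve of each index, and $\sigma$ permutes the three
  curves transitively. The condition $a_1=a_2$ reads $(b+1)(4b^2-3b+1)=0$.
  As $b\neq-1$, it gives $a_j=3-3b=\frac38(5\pm\sqrt{-7})$. These two values have
  different squares, so they yield different points of~$M$ by Lemma~\ref{L:iso}.

  \emph{Type I.} By Proposition~\ref{P:I}, there are $0$, $1$, $2$, $3$
  and~$6$ curves on
  \[ M\setminus N_1, \quad N_1\setminus(M_2\cup M_4), \quad M_2\setminus M_4,
     \quad M_4\setminus M_2 \quad\text{and}\quad M_2\cap M_4, \]
  respectively. We have just seen that $M_2\cap M_4\cap N_2=\emptyset$, so this
  agrees with the table.

  On~$M_4$ we can use the~$\rho_j$ to arrange that $a_1=a_2=a_3$. Then $\sigma$
  is an automorphism that permutes the indices cyclically. If the $a_j$ vanish,
  then $\rho_1\rho_2^{-1}$ is an automorphism as well, and it swaps the two
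  curves of index~$1$. This proves transitivity on~$M_4$.

  On $M_2\setminus M_4$ we can assume that $a_1\neq0=a_2=a_3$. The two curves are
  $t_1=c^2$ and $t_1=-c^2$. For an automorphism, Lemma~\ref{L:iso} forces
  $s(1)=1$ and $\eps_1=1$, so it takes $t_1$ to~$t_1^{\pm1}$. It can therefore
  swap the curves only if $c^{-2}=-c^2$, that is, only on~$M_3$. Conversely, if
  $c^4=-1$, then $c=\pm i/c$. So one of $\rho_2^{\pm1}\tau$ is an automorphism,
  and it swaps the curves because it inverts~$t_1$.

  \emph{Dimensions.} By Lemma~\ref{L:iso}, the map from admissible parameters
  to~$M$ has finite fibers. For given $a_j\neq\pm2$, all but finitely many~$c$
  are admissible. So $M$, $N_1$, $M_2$, $M_4$ and $M_2\cap M_4$ have dimensions
  $4$, $3$, $2$, $2$ and~$1$, and $N_2$ has dimension~$1$. The first six strata
  arise from these sets by removing subsets of smaller dimension, and the last
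  two were determined above.
\end{proof}


\section{Examples} \label{S:ex}

Our first example is $S=S(6,0,0,1)$. Apart from the hexagon, it contains four
curves of geometric genus~$1$. They are the preimages of
\[ t_1=\pm1 \quad\text{(type I)} \qquad\text{and}\qquad
   t_2t_3\pm i(t_2+t_3)+1=0 \quad\text{(type II)}. \]
The automorphism $\rho_2\rho_3^{-1}$ negates $t_2$ and~$t_3$, so it swaps the
last two curves. On the other hand, every automorphism takes $t_1$ to
$t_1^{\pm1}$ and so preserves each of the first two. Thus $S$ is a
counterexample to the transitivity on curves of type~I asserted
in~\cite[Theorem~6.4]{BS}.

Our second example, which is not needed for the proof, relates the curves of
type~II to classical formulas. In the coordinates $x_2,x_3$,
equation~\eqref{E:B} is Edwards' normal form~\cite{Ed}, up to scaling.
For $\eps=1$ and $b=-1/k$ it is parameterized by
$x_2=\sqrt{k}\,\sn(z,k)$ and $x_3=\sqrt{k}\,\cd(z,k)$.
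Put $k'=\sqrt{1-k^2}$ and $k_1=(1-k')/(1+k')$. Then
$2-4b^2=-(k_1+k_1^{-1})$, and the relation $1/x_1=x_2x_3$ along this curve
becomes Landen's transformation \cite[\S22.42]{WW},
\[ \sn\bigl((1+k')z,\,k_1\bigr)=(1+k')\,\sn(z,k)\,\cd(z,k). \]
By Proposition~\ref{P:II}, every curve of type~II comes from this one identity.


\end{document}
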